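\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Noether symmetries of every order in $f(R)$ cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $f(R)$ for which the Friedmann--Robertson--Walker field equations with dust have a second first integral that is polynomial in the velocities. Neither the degree of the integral nor the form of $f$ is restricted, whereas the earlier classifications stop at degree two. In a spatially flat universe exactly three families are integrable, and with spatial curvature exactly one. Each has a quadratic integral, so Killing tensors of higher rank never select a new model. In particular, neither the Starobinsky model nor any nonlinear model which approaches $R-2\Lambda$ at high curvature is integrable in this sense.\newline
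Pacs numbers: 98.80.-k, 04.50.Kd, 02.30.Ik
\end{abstract}

\section{Introduction}

Replacing the Ricci scalar in the gravitational action by a function $f(R)$ can produce both early and late cosmic acceleration \cite{Star,HS,SF}. The theory does not fix $f$. One way to restrict it is to require that the cosmological equations have a conservation law besides the energy.

This requirement has been studied one order at a time. Noether point symmetries \cite{CD,PTB,Pal12} make the models $(R-2\Lambda)^{3/2}$ and $(R-2\Lambda)^{7/8}$ integrable. Killing tensors of rank two \cite{Pal16} enlarge the list to five models, three of which remain integrable with spatial curvature. Other fluids are treated in \cite{DCT,PBBP}, and the different criterion of singularity analysis in \cite{PL}. The conditions for integrals of higher degree are known \cite{MT}, and in mechanics many potentials are integrable only through a cubic, quartic or sextic integral \cite{Hiet}. To our knowledge, it has not been decided whether this also happens in $f(R)$ cosmology.

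The aim of this work is to settle the question for all degrees at once. We prove that the models of \cite{Pal16} are the only integrable ones. The models and their quadratic integrals are due to that paper, and the new result is the converse. We use several ideas from the theory of integrability: invariance of integrals under complex monodromy \cite{Zig}, reduction to dominant bi-homogeneous potentials \cite{CMP}, Darboux polynomials \cite{MP04}, and the relation between the exponents at Darboux points \cite{MP05}.

The paper is organized as follows. Section \ref{cos} gives the field equations and section \ref{sym} the symmetry conditions. The classification is stated in section \ref{main} and proved in sections \ref{pow}--\ref{quart}. Spatial curvature is included in section \ref{curv}, and section \ref{con} contains our conclusions.

\section{Cosmology with a modified gravity}\label{cos}

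Let $f$ be analytic on an interval where $f'f''\neq0$. Put $\phi=f'(R)$ and $U(\phi)=Rf'-f$, so that $R=U'$, $f=\phi U'-U$ and $U''\ne0$. With dust and spatial curvature $K$, the Lagrangian is \cite{Pal12}
\[
L=6a\phi\dot a^2+6a^2\dot a\dot\phi+a^3U-6Ka\phi .
\]
In the variables $x=a^2$, $y=a\phi$, $u=\dot x$, $v=\dot y$, and after a constant rescaling of time, the field equations are
\begin{equation}\label{eq}
\dot u=V_y,\qquad \dot v=V_x,\qquad V=x^{3/2}U(y/\sqrt x)-6Ky .
\end{equation}
The energy $E=uv-V$ is proportional to $\rho_ma^3$, and we call $E=0$ the vacuum. We write $J=xv-yu$, and take $K=0$ until section \ref{curv}.

Suppose $U$ is a polynomial of degree at most four. With $dt=a\,d\tau$, $p=u/2$, $q=av$ and $W=a^4U/2$, the equations become
\begin{equation}\label{conf}
a_\tau=p,\quad y_\tau=q,\quad p_\tau=W_y,\quad q_\tau=W_a+E/2,\qquad pq=W+aE/2 .
\end{equation}
This flow is holomorphic across $a=0$ and $y=0$.

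\section{Noether symmetries}\label{sym}

We call a model \emph{integrable} if it has a time independent first integral $I$ which is polynomial in $u,v$, has smooth coefficients on an open set, and is functionally independent of $E$. Such integrals correspond to generalized Noether symmetries.

\subsection{The symmetry conditions}

Let $I_n$ be the part of $I$ of degree $n\le N$ in the velocities. Then
\begin{equation}\label{rec}
X_0I_{n-2}=-X_VI_n,\qquad X_0=u\partial_x+v\partial_y,\quad X_V=V_y\partial_u+V_x\partial_v .
\end{equation}
The leading term $P=I_N$ is a Killing tensor, that is, a polynomial in $u,v,J$. The system (\ref{rec}) is of finite type: it determines all derivatives of order $n+1$ of the coefficients of $I_n$ from $I_{n+2}$. Hence the integrals of degree at most $N$ form a finite-dimensional space, and they follow from $V$ by quadratures.

Integrability with bounded degree also \emph{passes to limits} of analytic potentials. Indeed, we can normalize the jet of $I$ at one point, orthogonally to the polynomials in $E$, and take a convergent subsequence.

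The scaling $a\to\lambda a$ at fixed $\phi,t$ preserves (\ref{eq}). It gives $x,u$ the weight 2, $y,v$ the weight 1, and $E,J$ the weight 3. Choose $I$ of least degree, and an eigenvector of this scaling modulo polynomials in $E$. Then
\begin{equation}\label{hom}
I=a^wG(\phi,u/x,v/y)+c\,E^{w/3}\log a ,
\end{equation}
where $c\neq0$ only if $w/3$ is an integer smaller than $N/2$. By minimality, $I$ is not divisible by $E$, and $P$ is not a multiple of a power of $uv$. By time reversal $I$ may be taken even or odd, and we square it if it is odd. We have
\[
P=u^Av^B\,\Pi(z),\qquad z=-4Jv/u^2,\qquad A+B=N,\quad 2A+B=w ,
\]
where $\Pi=\sum\Pi_\gamma z^\gamma$ is a polynomial with lowest degree $\gamma_0$ and highest degree $d$. If $A\ne B$ we put $b=9/(A-B)$. Note that $b>0$ implies $c=0$. The free orbit with parameter $z$ is a straight line tangent to the parabola $\phi^2=z$.

\begin{lemma}\label{fuchs}
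$U$ solves a Fuchsian equation. If $A\neq B$, its finite non-zero singular points are zeros of $\Pi(\phi^2)$. At $\phi=0$ and $\phi=\infty$ all exponents are integers, except possibly, when $A\neq B$, the simple exponents $k_0=2b\gamma_0-5$ and $k_\infty=2bd-5$ respectively.
\end{lemma}

\noindent\textit{Proof.} The substitution $g\,u^iv^j\mapsto\partial_y^i(-\partial_x)^jg$ annihilates the image of $X_0$, so it annihilates $X_VP$. Multiplying by $J$ an expression whose coefficients are homogeneous of degree $n$ multiplies its image by $-(n+2)$. Take $U=\phi^k$, so that $V=x^sy^k$ with $s=(3-k)/2$, and take $P=u^\alpha v^\beta J^\gamma$. The image of $X_VP$ is then
\begin{equation}\label{lin}
(-1)^{\beta+\gamma}s^{\underline\beta}\,k^{\underline\alpha}\,(s+k+2)_{\gamma-1}\big[(\alpha-\beta)(s+k+1)-\gamma(s-k)\big]x^{s-\beta}y^{k-\alpha}.
\end{equation}
Here the first two factorials are falling, and the third is rising, with $(r)_{-1}=1/(r-1)$. In our case $\alpha=A-2\gamma$ and $\beta=B+\gamma$, and the bracket equals $(A-B)(k+5)/2-9\gamma$. Thus
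\[
\sum_\gamma(-4)^\gamma\Pi_\gamma\,\phi^{2\gamma}c_\gamma(\phi\partial_\phi)U=0 ,
\]
where $c_\gamma(k)$ is the product of the three factorials and the bracket. The terms with extreme $\gamma$ give the exponents at $0$ and $\infty$.

The product of the factorials has the form $(-1)^\gamma h_1(k)h_2(k+2\gamma)$, with
\[
h_2(k)=\Gamma\big(\tfrac{k+5}2\big)\Gamma\big(\tfrac{k-3}2+B\big)/\Gamma(k-A+1).
\]
By Stirling's series, $h_2(k+2\gamma)/h_2(k)\sim4^{-\gamma}\sum_i q_i(\gamma)k^{-i}$ with $\deg q_i\le i$. So the coefficient of $(\phi\partial_\phi)^{N-i}$ is a combination of the $(z\partial_z)^j\Pi$, $j\le i$, evaluated at $z=\phi^2$. The leading one is a non-zero multiple of $\Pi$. This is Fuchs' condition. For $A=B$ the order is $N-1$, and $z\Pi'$ replaces $\Pi$. \hfill$\square$

\medskip
Therefore $U$ and the coefficients of $I$ continue analytically to complex $\phi$, with convergent expansions in powers and logarithms at every point. Every branch of $U$ is integrable.

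\subsection{Periods}

Let $V_\epsilon=V_0+\epsilon V'+o(\epsilon)$ have integrals $I_\epsilon\to I_0$. Consider a loop in complex time which closes on an open family of orbits of $V_0$. At fixed energy its return map is the identity, plus $\epsilon$ times the Hamiltonian field of $M=\oint V'dt$, plus $o(\epsilon)$. If $x$ and $y$ have zero winding number along the loop, then $I_\epsilon$ returns to itself, and
\begin{equation}\label{mel}
\{M,I_0\}=0 .
\end{equation}
If only $\phi$ has zero winding and $c\ne0$, the right side may be a multiple of $E^{w/3}$. Further small terms in $V_\epsilon$ do not matter, provided that by themselves they give a return map $\mathrm{id}+o(\epsilon)$.

We often use Pochhammer's commutator loop, which has zero windings. For it,
\begin{equation}\label{poch}
\oint t^\lambda(1-t)^{\lambda'}dt\ \propto\ \frac1{\Gamma(-\lambda)\Gamma(-\lambda')\Gamma(\lambda+\lambda'+2)} .
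\end{equation}

\section{Noether symmetries of $f(R)$ gravity}\label{main}

\begin{theorem}\label{T1}
For $K=0$, a model is integrable if and only if it belongs to one of the following cases.

\textbf{Case 1:} $U=c_3(\phi^3+\varkappa\phi)+c_4(\phi^4+6\varkappa\phi^2+\varkappa^2)$, with
\[
I=Jv+\tfrac14\varkappa u^2+\tfrac14x^2(\phi^2-\varkappa)U' .
\]

\textbf{Case 2:} $U=c_1\phi+c_2\phi^{-7}$, that is $f\propto(R-c_1)^{7/8}$, with
\[
I=J^2+4c_2(x/y)^6 .
\]

\textbf{Case 3:} $U=c_1+c_2\phi^{-1/2}$, that is $f+c_1\propto R^{1/3}$, with
\[
I=Ju-\tfrac35c_1x^{5/2}-c_2x^{11/4}y^{-1/2}.
\]
\end{theorem}

Case 1 collects models I, IV and V of \cite{Pal16}. It contains $(R-2\Lambda)^{3/2}$ and $R+qR^{4/3}$. The three integrals are verified by differentiation.

For the converse we first treat power laws, and then the behaviour of $U$ at $\phi=0,\infty$. Next we show that $U$ has no other singularities. This leaves only quartic polynomials, which need a separate argument.

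\section{Power law models}\label{pow}

The potential $V=x^sy^k$, $s=(3-k)/2$, has a second scaling, $y\to\lambda y$, $t\to\lambda^{(1-k)/2}t$. An integral which is homogeneous under both scalings has a monomial leading term $u^\alpha v^\beta J^\gamma$. For $k\neq1$ it has the form $x^{\alpha+\gamma}y^{\beta+\gamma}G(u/x,v/y,V/xy)$, where $G$ is a polynomial of degree $N$ for the weights $(1,1,2)$.

In the vacuum the quantities
\[
\mathcal U=u/y^k,\qquad \mathcal V=v/x^s,\qquad \mathcal L=\frac{xv}{s+1}-\frac{yu}{k+1}
\]
are conserved, and $\mathcal{UV}=1$. There $G$ is a binary form in $u/x$ and $v/y$. Its linear factors must be invariant, and the only invariant ones correspond to $\mathcal U,\mathcal V,\mathcal L$. So an integral not divisible by $E$ restricts to a multiple of $\mathcal U^{\alpha'}\mathcal V^{\beta'}\mathcal L^{\gamma'}$. Comparing the powers of $x$ and $y$ gives
\begin{equation}\label{sign}
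\alpha=(k+1)\alpha',\qquad \beta=(s+1)\beta',\qquad \alpha+\beta+\gamma=\alpha'+\beta'+\gamma' ,
\end{equation}
where all six exponents are non-negative. For $k=-1,5$ the factor $\mathcal L$ is absent.

In the time $\int V dt$, the functions $x^{s+1}$ and $y^{k+1}$ are linear on vacuum orbits. So the periods of $V'=x^{s'}y^{k'}$ around $x=0$ and $y=0$ are Beta integrals, both on free orbits and on vacuum orbits:
\begin{align}
M_{\rm free}&\propto u^{-k'-1}v^{-s'-1}J^{s'+k'+1},\label{Mf}\\
M_{\rm vac}&\propto\mathcal L^{\lambda+\lambda'+1}\mathcal V^{\lambda'-\lambda},\qquad \lambda=\frac{s'-s}{s+1},\quad\lambda'=\frac{k'-k}{k+1}.\label{Mv}
\end{align}
For Pochhammer's loop the coefficient in (\ref{Mv}) is (\ref{poch}).

\begin{lemma}\label{mono}
If $U=\phi^k$ with real $k$ is integrable, then $k\in\{-7,-\frac12,0,1,3,4\}$.
\end{lemma}

\noindent\textit{Proof.} Let $k\ne1$. As in (\ref{hom}), we take $I$ of least degree and bi-homogeneous, up to a term $(c_1\log x+c_2\log y)E^r$ with $r\geq1$. This term does not affect (\ref{sign}).

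If $k$ is not an integer, (\ref{lin}) gives
\begin{equation}\label{rel}
\gamma=n(s+k+1),\qquad \alpha-\beta=n(s-k),\qquad n\neq0 .
\end{equation}
The same holds for $k=5$ and $k=-1$. To see this, integrate (\ref{rec}) on a free orbit around the pole of $V$. Then $\{M_{\rm free},P\}$ is a multiple of $(uv)^r$. It is also a monomial containing $J^{s+k+\gamma}$, with $s+k>0$, so it vanishes.

When (\ref{rel}) holds and $k>-5$, we have $n>0$. This is impossible for $k\ge5$, where (\ref{sign}) gives $\beta=0$ while $s<k$. It is also impossible for $-5<k\le-1$, where $\alpha=0$ while $s>k$.

Now regard $E$ as a small parameter, which amounts to the perturbation $V'=1$ of the vacuum. The period $\oint dt$ must commute with $I|_{E=0}$. It has weight zero and $w>0$, so it is constant, and by the second scaling it vanishes. By (\ref{poch}), one of the following holds for a positive integer $m$:
\[
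k=5-\frac2m,\qquad k=\frac1m-1,\qquad \frac{k+7}{(k-5)(k+1)}=m-1 .
\]
The third equation gives $k=-7$, or a non-integer in $(-2,-1)\cup(5,7)$, which has been excluded. In the first two, $m=1,2$ give $k=3,4,0,-\frac12$. For $m\ge3$ the number $k$ is not an integer, and (\ref{sign}) and (\ref{rel}) give
\[
\gamma'\le n\big[s+k+1-(m-1)|s-k|\big]<0 ,
\]
a contradiction. \hfill$\square$

\section{The limits $\phi\to0$ and $\phi\to\infty$}\label{ends}

Let a branch of $U$ have the leading term $\phi^k\log^l\phi$ at $0$ or at $\infty$. After rescaling $\phi$ and $t$, the potential tends to $\phi^k$. Hence $k$ is one of the six values in Lemma \ref{mono}.

\begin{lemma}\label{rig}
\emph{(i)} Let $k\in\{0,1,3,4\}$. Let $k'$ be the exponent of the first term of $U$ which is not a constant multiple of $1,\phi,\dots,\phi^4$. Suppose that $-\frac12\le k'\le4$, or that $k'\in\{-1,-2,-3\}$ and $c=0$. Then $(k,k')=(0,-\frac12)$ or $(3,4)$.

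\emph{(ii)} If $U$ is a cubic polynomial, then $U=c_3\phi^3+c_1\phi$.

\emph{(iii)} If $k=-7$ at $\phi=0$, then $U=c_2\phi^{-7}+c_1\phi$ up to terms of exponent greater than $4$.
\end{lemma}

\noindent\textit{Proof.} For $k=-7$, put $C=J^2+4(x/y)^6$. The orbits of the limit model are
\begin{equation}\label{orb}
xy=\frac{C\chi\zeta}{(1-E\chi\zeta)^2},\qquad \Big(\frac yx\Big)^3=\frac{\zeta^3+\zeta^{-3}}{\sqrt C},\qquad \frac{d\zeta}\zeta=\frac{\sqrt C\,dt}{xy},
\end{equation}
where $\chi$ is constant.

An integral is unchanged along a closed loop on an orbit. By (\ref{conf}) and (\ref{orb}), in all five limit models there are loops which wind independently around $a=0$ and $y=0$. So their integrals have coefficients which are Laurent polynomials in $a,y$. The period conditions are linear and invariant under both scalings. We may therefore assume $I_0=E^j\hat I$, with $\hat I$ non-constant, bi-homogeneous and not divisible by $E$. Let $\hat w>0$ be its weight and $\hat P=u^\alpha v^\beta J^\gamma$ its leading term.

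(i) On an orbit, choose a simple zero of $a$ and a simple zero of $y$. Use Pochhammer's loop around them if $k'\notin\mathbb Z$, and a simple loop enclosing both if $k'\in\mathbb Z$. In either case $\phi$ has zero winding. The polynomial terms give the identity return map, because (\ref{conf}) is holomorphic. The effective perturbation is $V'=x^{s'}y^{k'}$ with $s'=(3-k')/2$, multiplied by $\log\phi$ if $k'\in\{0,\dots,4\}$. Other logarithms only change the small parameter. The period $M$ has weight 3, and it has the same bi-degree as $E$ only if $k'=(3k-1)/2$.

Let $k'\ge-\frac12$. Then $M$ is a non-zero multiple of $\int_{a=0}^{y=0}x^{s'}y^{k'}dt$. On free and on vacuum orbits this is a convergent, non-zero Beta integral. In the vacuum $\{M,\hat I\}=0$, so $\hat I\propto M^{\hat w/3}$ there.

At large velocities, $\{M_{\rm free},\hat P\}$ is a monomial containing $J^{s'+k'+\gamma}$. It cannot be a non-zero multiple of a power of $uv$, so it vanishes, and $\hat P\propto M_{\rm free}^n(uv)^r$. If $k'\ne(3k-1)/2$, comparison of the bi-degrees gives $r=0$ and $n=\hat w/3$. Then $\hat P$ has negative degree in the velocities, which is absurd.

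Apart from the two stated pairs, this leaves $k=k'=1$, where $V'=xy\log\phi$. Here $\alpha=\beta$, so $\hat I$ is invariant under the boost generated by $J$, and is a function of $E$ and $J$. Take the loop $t\to t+2\pi i$, corrected by small loops so that $x$ and $y$ have zero winding. The boost shifts $\log\phi$ by a constant. So $\{M,J\}$ is a non-zero multiple of $\oint xy\,dt=-\pi iE$. By (\ref{mel}), $\hat I$ depends on $E$ only, a contradiction.

Let $k'\in\{-1,-2,-3\}$. Now $M$ is the residue at $y=0$. It is a holomorphic function of the values $(x,u,v)$ at the crossing, for $xv\ne0$. Its leading term is a non-zero multiple of $x^{(k'+5)/2}u^{-k'-1}v^{k'}$. By (\ref{mel}) and homogeneity, $M\propto E^r\hat I^n$, where $r\ge0$ is an integer. The power of $x$ shows that $n>0$, and then $3=3r+n\hat w$ gives $r=0$. This is impossible, since $M$ has degree $-1$ in the velocities.

(ii) Here $k=3$ at infinity, $y$ is linear in $t$, and $x$ is a quartic polynomial in $t$. The term linear in $\phi$ gives the identity return map. Suppose that the first other term has $k'=2$ or $k'=0$. The vacuum Pochhammer loop is closed in the $t$-plane and persists for small $E$. Its period (\ref{Mv}) has $\lambda=(3-k')/2$ and $\lambda'=-\lambda/2$, and is non-zero. So $\hat I\propto M_{\rm vac}^{n}$ in the vacuum, with $n>0$. By (\ref{sign}),
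\[
\gamma=\gamma'-3\alpha'\le\gamma'-3(\alpha'-\beta')=n(1-4\lambda)<0 ,
\]
a contradiction.

(iii) Suppose that the first other term has exponent $k'=D-7$, with $0\le D\le11$. It carries a logarithm if $D=0$ or $8$. By (\ref{orb}) the form $xy\,dt$ is exact. So the term $c_1\phi$ enters the return map only at second order, which is negligible because $16>D$.

Let $D>0$. The vacuum Pochhammer loop is closed in the $\zeta$-plane and persists for small $E$. It has $\lambda=-D/12$ and $\lambda'=-D/6$. The coefficient (\ref{poch}) vanishes only at $D=8$. This zero is simple, so the logarithmic term has a non-zero period there. In all cases $\hat I\propto M_{\rm vac}^n$ with $n>0$, whence $\beta'-\alpha'=-nD/12<0$. But (\ref{sign}) forces $\alpha'=0$.

Let $D=0$. Since $\dot J=12V$, we have $M=-\frac1{12}\oint J\,d\log\phi$. Turn positively around one point and negatively around another. The pair $\zeta=0,\infty$ gives a non-zero multiple of $\sqrt C$. Two roots of $\zeta^6=-1$ give a non-zero multiple of the difference between the values of $\sqrt C(1+E\chi\zeta)/(1-E\chi\zeta)$ at these roots. Both loops have zero windings. The two periods and $E$ are functionally independent, so (\ref{mel}) makes $I_0$ a function of $E$. \hfill$\square$

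\section{Singularities at finite $\phi$}\label{fin}

\begin{lemma}\label{loc}
Let a branch of $U$ be singular at $\phi_0\neq0$. Then $b>0$, and $\phi_0^2$ is a zero of $\Pi$, of multiplicity $m$ say. Put $\mu=bm-\frac12$. There are a holomorphic function $U_r$ and a function $\tilde U=(\phi-\phi_0)^\mu\times\text{unit}$ such that either
\[
\mu\in\{\tfrac12,\tfrac32,\dots\},\quad U=U_r+\tilde U,\qquad\text{or}\qquad \mu=4,\quad U=U_r+\tilde U\log(\phi-\phi_0).
\]
\end{lemma}

\noindent\textit{Proof.} Rescale so that $\phi_0=1$, and put $\delta=\log\phi$.

\textit{First order.} A nearly tangent line meets $\phi=1$ twice. Integrate (\ref{rec}) along a figure of eight around these two points. The period $\oint Vdt=u^4v^{-5}F(z)$ commutes with $P$, that is,
\begin{equation}\label{F}
(A-B)\Pi F'=9\Pi'F .
\end{equation}
So $F=0$ if $A=B$, and $F\propto\Pi^b$ otherwise.

Up to a constant phase and higher order terms, a term $\delta^\mu$ of $U$ contributes a non-zero multiple of $(z-1)^{\mu+1/2}/[\Gamma(-\mu)\Gamma(\mu+\frac32)]$ to $F$. Logarithms contribute the derivatives of this with respect to $\mu$. Hence all exponents of $U$ are real.

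Once negative exponents are excluded, it follows also that $\mu=bm-\frac12\ge0$. It follows too that $U=U_r+\tilde U$ for non-integer $\mu$, and $U=U_r+\tilde U\log(\phi-1)$ for integer $\mu$.

\textit{Adapted variables.} Let $\hat a=a\phi^{1/2}$ and $\mathcal W=2U/\phi^2$, and define
\[
T=\phi^{-1/2}\Big(\frac vy+\frac u{2x}\Big),\quad n=\phi^{-1/2}\Big(\frac vy-\frac u{2x}\Big),\quad \eta=\frac{2E}{\hat a^3},\quad h=T^2-\eta .
\]
Then $n^2=h+\eta(1-e^{-\delta/2})-\mathcal W$. In the time $\int\phi^{1/2}dt$, the derivatives of $\delta$, $\log\hat a$, $T$ and $\eta$ are respectively $n$, $T/2$, $-\frac32n^2-\frac34\eta e^{-\delta/2}$ and $-\frac32T\eta$.

Write $I=\hat a^w(g+Tn\hat g)+cE^{w/3}\log\hat a$, where $g,\hat g$ are polynomials in $h,\eta$ with coefficients depending on $\delta$. The equation $\dot I=0$ splits into
\begin{align}
n\,\partial_\delta(n\hat g)+\mathcal Kg&=c'\eta^{w/3},\label{e1}\\
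\partial_\delta g&=-\big[T^2(\mathcal K-\tfrac32)-\tfrac32n^2-\tfrac34\eta e^{-\delta/2}\big]\hat g,\label{e2}
\end{align}
where $c'$ is a non-zero multiple of $c$ and
\[
\mathcal K=\tfrac w2-\tfrac32\eta\partial_\eta-\big[3n^2-\tfrac32\eta(1-e^{-\delta/2})\big]\partial_h .
\]

\textit{No negative exponents.} Suppose that the leading exponent of $U$ is $\mu<0$. Multiply $\delta,h,\eta,\hat g$ by $\epsilon,\ell,\ell/\epsilon,\epsilon/\ell$, where $\ell=\mathcal W|_{\delta=\epsilon}$. For each $\epsilon$, subtract from $I$ the multiple of $E^{w/3}$ which removes the monomial $\eta^{w/3}$ from $g$ at $\delta=1$. Normalize $(g,\hat g,c')$ there, and pass to a non-zero limit as $\epsilon\to0$. Equation (\ref{e2}) gives $g=Q(h,\eta)$, and (\ref{e1}) becomes
\[
n\,\partial_\delta(n\hat g)=(3n^2-\tfrac34\eta\delta)Q_h-Q_1,\qquad n^2=h+\tfrac12\eta\delta-\delta^\mu ,
\]
with $Q_1=\frac12(w-3\eta\partial_\eta)Q-c'\eta^{w/3}$.

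Solving in descending powers of $h$ shows that $\hat g$ is a finite sum of terms $\delta^e\log^l\delta$. The left side sends $\delta^e$ to
\[
-(e+\tfrac\mu2)\delta^{e+\mu-1}+eh\,\delta^{e-1}+\tfrac12\eta(e+\tfrac12)\delta^e ,
\]
and the right side contains only $\delta^\mu$, $1$ and $\delta$. So the highest exponent in $\hat g$ is at most 1. If the lowest exponent $e$ is less than 1, the first term forces $e=-\mu/2>0$, and then the third term cannot cancel.

Thus $\hat g=Q_h\delta$, and the coefficient of $\delta^\mu$ gives $(\mu-4)Q_h=0$. Hence $\hat g=0$ and $Q_1=0$. This gives $c'=0$ and $Q\propto\eta^{w/3}$, so the limit is zero, a contradiction.

\textit{Second order.} Suppose that $2\mu\notin\mathbb Z$, or that $\mu$ is an integer. Let $g_j$ be the part of $g$ of degree $N/2-j$ in $(h,\eta)$, and $\hat g_j$ the part of $\hat g$ of degree $N/2-1-j$. Give $\delta,h$ order one and $\eta$ order zero. On a free orbit $z-1\simeq-4h/\eta$. So the lowest part of $g_0$ is a multiple of $Q=h^m\eta^{N/2-m}$.

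For $j=1,2$, consider the terms of $g_j,\hat g_j$ with $j$ singular factors. They are recognized by the factor $\delta^{j\mu}$, or by $\log^j\delta$. The operator $n_0\partial_\delta n_0$, with $n_0^2=h+\frac12\eta\delta$, preserves order and is injective on polynomials in $h$. In the logarithmic case, (\ref{e2}) shows that the logarithmic terms of $g_j$ are divisible by $\delta$. By induction, (\ref{e1}) and (\ref{e2}) then give these terms order at least $m+j(\mu-1)$ in $\hat g_j$, and one more in $g_j$.

Divide (\ref{e1}) by $n$ and expand to second order in $\mathcal W$. Integrate over Pochhammer's loop around $\delta=0$ and the zero of $n^2|_{\mathcal W=0}$. The part quadratic in $\tilde U$ is distinguished by its monodromy in $h$, so it vanishes separately. By the order estimate, only $Q$ contributes to its lowest order. The resulting condition is
\begin{equation}\label{adi}
\mathcal A_h\,(w-3\eta\partial_\eta)Q=3Q_h(\mathcal A-\eta\mathcal A_\eta),
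\end{equation}
where $\mathcal A$ is the second order part of $\oint n\,d\delta$. It is a non-zero multiple of $h^{2\mu-1/2}\eta^{-2\mu-1}$. In the logarithmic case the same is true of the coefficient of $\log h$, which we use instead.

Thus $(2\mu-\frac12)(A-B)=15m$. Together with $(\mu+\frac12)(A-B)=9m$ this gives $\mu=4$. \hfill$\square$

\begin{lemma}\label{nos}
No branch of $U$ has a singularity at a finite $\phi\neq0$.
\end{lemma}

\noindent\textit{Proof.} Suppose that one is singular at $\phi=1$. Then $b>0$ and $c=0$. The function $\tilde U$ is a linear combination of branches of $U$.

Put $Y(\phi^2)=\phi^2\tilde U''-3\phi\tilde U'+3\tilde U$. This equals $4\sqrt x\,\partial_x^2(x^{3/2}\tilde U)$. Translating the line in the $x$ direction gives Abel's equation $F''(z)\propto\int_1^z(z-t)^{-1/2}Y(t)\,dt$, with a finite part when $\mu=\frac12$. Its solution is
\begin{equation}\label{abel}
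Y=C_1\frac d{dz}\int_1^z(z-t)^{-1/2}F''(t)\,dt+C_2(z-1)^{-3/2},\qquad F=\Pi^b ,
\end{equation}
where $C_1\ne0$, and $C_2=0$ unless $\mu=\frac12$. We read off two facts from (\ref{abel}).

First, let $F$ have a non-integer exponent $\nu$ at another zero $z_1$ of $\Pi$, possibly $z_1=0$. Then $Y$ contains $(z-z_1)^{\nu-5/2}$ with a coefficient proportional to $\Gamma(\frac52-\nu)/\Gamma(-\nu)$. Where this coefficient is infinite, the term carries a logarithm. By Lemma \ref{loc}, every exponent of $F$ at a non-zero root is therefore an integer or $\frac92$.

Second, $bd\geq1$, and for $bd\ne\frac32$ the function $Y$ behaves at infinity like $z^{bd-5/2}$. For $bd=1$ this comes from the term $C_2$. So $\tilde U$ contains $\phi^{k_\infty}$, with a logarithm if $k_\infty=1$ or $3$. Lemma \ref{mono} gives $k_\infty\le4$, that is, $bd\le\frac92$.

\textit{All exponents at non-zero roots are integers.} Then $k_\infty-k_0$ is a positive even integer.

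If $b\gamma_0$ is an integer, then $k_\infty\in\{-3,-1,1,3\}$ and all exponents at infinity are integers. Some branch has there a non-polynomial term of integer exponent at least $-3$. This contradicts Lemma \ref{rig}(i).

If $b\gamma_0$ is not an integer, some branch has at $\phi=0$ a term of exponent $k_0\in(-5,2]$. It carries a logarithm if $k_0=0$ or $2$. By Lemma \ref{rig}(i) and (iii), that branch must begin with $\phi^{-1/2}$. So $k_0=-\frac12$ by Lemma \ref{fuchs}. Then $k_\infty\ge\frac32$ is not an integer, which contradicts Lemma \ref{rig}(i).

\textit{Some exponent is $\frac92$.} Then, after rescaling, $F=(z-1)^{9/2}$, and all exponents at $0$ and $\infty$ are integers. By (\ref{abel}), the singular part of each branch at $\phi=\pm1$ is a multiple of $(\phi\mp1)^4\log(\phi\mp1)$. Thus $(\phi^2-1)U^{(5)}$ is singular only at $0$ and $\infty$, and is a finite sum of powers and logarithms of $\phi$.

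By Lemma \ref{rig}, logarithms occur in $U$ only with exponent at most $-4$ at infinity, and at least $4$ at zero. So the finite sum contains no logarithms, and
\[
U=c_+(\phi-1)^4\log(\phi-1)+c_-(\phi+1)^4\log(\phi+1)+c_0\phi^4\log\phi+\text{Laurent polynomial}.
\]
At infinity we need $c_+(\phi-1)^4+c_-(\phi+1)^4+c_0\phi^4=0$. Hence $c_\pm=0$. \hfill$\square$

\medskip
It follows that $U$ is a finite sum of terms $\phi^k\log^l\phi$, with $-7\le k\le4$. If the lowest exponent is $-7$, Lemma \ref{rig}(iii) gives Case 2. Otherwise all exponents are at least $-\frac12$. Lemma \ref{rig}(i) at infinity then shows that $U$ is a polynomial or belongs to Case 3. A logarithm cannot accompany $\phi^{-1/2}$, by Lemma \ref{fuchs}.

Quadratic polynomials are excluded by Lemma \ref{mono}, and cubic ones belong to Case 1 by Lemma \ref{rig}(ii). Only the quartic polynomials remain.

\section{The quartic model}\label{quart}

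Normalize time so that $W=a^4U$ in (\ref{conf}), with $U$ monic. The flow crosses $a=0$ and $y=0$ holomorphically, so $I$ is regular at generic points of these divisors. The hypersurface in (\ref{conf}) is normal. Hence $I$ is a polynomial in $a,y,p,q,E$, of weight $w$ for the weights $1,1,2,2,3$.

Write $I|_{E=0}=a^wg\neq0$, and rename $p/a^2$ and $q/a^2$ as $p$ and $q$. On the surface $pq=U(\phi)$ we have
\begin{equation}\label{red}
\dot\phi=q-\phi p,\qquad \dot p=U'-2p^2,\qquad \dot a=pa,\qquad \dot g=-wpg .
\end{equation}
The function $g$ is an even Laurent polynomial in $p$, with exponents between $-w/2$ and $w/2$. We shall use repeatedly the following consequence:

\smallskip\noindent
$(*)$ \emph{On a generic fibre $\phi=\mathrm{const}$, $g$ has at most $w/2$ pairs of zeros $\pm p$, counted with multiplicity.}

\subsection{Multiple roots}

If $\phi=0$ is a multiple root of $U$, Lemma \ref{mono} gives $U=c_3\phi^3+\phi^4$, which is in Case 1.

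Let $\phi_0\ne0$ be a root of multiplicity $\mu\ge2$. Use (\ref{e1}) and (\ref{e2}) with $\eta=0$, and give $\delta,h$ the orders $1,\mu$. The lowest part of the coefficient $g$ in those equations is then $Q=h^r$. Here $r\le w/4$, because $I$ has degree at most $w/2$ in $p,q$. Equation (\ref{adi}) holds with $\mathcal A=\oint(h-\delta^\mu)^{1/2}d\delta\propto h^{1/2+1/\mu}$. It gives $r=\frac w3(\frac12+\frac1\mu)$, so $\mu=4$. Then $U=(\phi-\phi_0)^4$, which is in Case 1.

From now on $U$ has simple roots.

\subsection{The de Sitter points}

The fixed points of (\ref{red}) come in pairs $(\phi_i,\pm p_i)$. Here $\phi_i$ is a root of the quartic $D=\phi U'-2U$, and $p_i^2=U'(\phi_i)/2\neq0$. The eigenvalues are $-\rho p_i$ and $-\sigma p_i$, where
\[
\rho+\sigma=3,\qquad \rho\sigma=\Delta_i=4D'(\phi_i)/U'(\phi_i).
\]
If $\phi_i=0$, then $(\rho,\sigma)=(-1,4)$, and only the $\sigma$-direction is tangent to the fibre. If $\phi_i\neq0$, no eigendirection is tangent to the fibre.

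Take local coordinates $\xi_1,\xi_2$ along the $\rho$- and $\sigma$-directions. The lowest homogeneous part of $g$ is an eigenfunction of the linearized flow. So there are integers $l,j\geq0$, whose sum is its degree, with
\begin{equation}\label{eig}
l\rho+j\sigma=w,\qquad\text{and}\qquad l+j\le w/2\quad\text{if }\phi_i\ne0 .
\end{equation}
The inequality comes from $(*)$. It excludes $l=j$. Hence $\rho$ and $\sigma$ are rational, and the lowest part is $\xi_1^l\xi_2^j$. Ordering $\rho\le\sigma$, we get $\sigma\ge2$.

The value $\rho=0$ is impossible. To see this, let $\xi_2=0$ be the formal centre manifold. On it $\dot\xi_1=e(\xi_1)$, where $e$ has order at least two. The first term $\xi_2^jg_j(\xi_1)$ of $g$ has $j=w/3$. The flow has divergence $-3p$ with respect to $d\phi\wedge dp/p$. Comparing this with $\dot g=-wpg$ gives $g_j=e^j\times$unit. Then $l\ge2j$, which contradicts (\ref{eig}).

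So $D$ has four simple roots. Each is a \emph{node}, with $0<\rho\le1$ and $0<\Delta\le2$, or a \emph{saddle}, with $\rho<0$. At a saddle the only invariant curves are the two separatrices \cite{IY}. Taking them as the axes, $g=\xi_1^l\xi_2^j\times$unit with $j\ge w/\sigma$. Finally,
\begin{equation}\label{pf}
\frac{U'}D=\sum_i\frac{4/\Delta_i}{\phi-\phi_i},\qquad\text{so}\qquad \sum_i\frac1{\Delta_i}=\frac12,\quad \sum_i\Big(1+\frac4{\Delta_i}\Big)\phi_i=0 .
\end{equation}
The first sum is the relation of \cite{MP05}. It shows that there is at least one node.

\subsection{At least two nodes}

By (\ref{pf}), either the $\Delta_i$ are $2,2,-4,-4$, or some saddle has $\sigma<4$.

In the first case (\ref{pf}) gives $\phi_1=-\phi_2$. The polynomial $D$ has no $\phi^2$ term, so $D=2(\phi^2-\varkappa)(\phi^2+\frac12c_3\phi+\varkappa)$. Then (\ref{pf}) determines $U'$, and $U$ belongs to Case 1.

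Suppose that the saddle $\phi_3$ has $\sigma_3<4$. Its $\rho$-separatrix, together with its mirror image, lies on a curve $\Gamma$ along which $g$ vanishes to order $j_\Gamma\ge w/\sigma_3>w/4$. By $(*)$, $\Gamma$ is a graph $p^2=\psi(\phi)$, with $\psi$ rational.

At a node $l+j\ge w/\sigma>w/3$, so $(*)$ forces $\Gamma$ to pass through every node. At each fixed point on it, $\Gamma$ is tangent to the $\rho$-direction. For $\phi_i=0$ this holds because $\Gamma$ is a graph. For $\phi_i\ne0$, the other tangency would give $l>w/4$ and $l\rho+j\sigma<3w/4$, against (\ref{eig}).

On $\Gamma$ we have
\[
d\log a=\frac{d\phi}{U/\psi-\phi},\qquad \psi'(U/\psi-\phi)=2U'-4\psi .
\]
The form $d\log a$ has residue $-1/\rho$ at each fixed point. By the second equation, it can have only two other poles. One is at $\phi=0$, if $\psi$ has a pole of order $n$ there, and its residue is $n/4$. The other is at infinity, where $\psi\sim\mathrm{const}\,\phi^4$ or $\psi\sim5\phi^3$, and its residue is $1$ or $\frac54$. Hence $\sum_\Gamma1/\rho=1+\epsilon$ with $\epsilon\ge0$.

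Put $x_i=1/\sigma_i$. Since $3/\Delta=1/\rho+1/\sigma$, (\ref{pf}) gives
\[
\sum_ix_i+\epsilon=\frac12+\sum_{\text{saddles off }\Gamma}\frac1{|\rho|}.
\]
Each node has $x_i>\frac13$, so some saddle $\phi_4$ lies off $\Gamma$. The nodes are then $\phi_1$ and $\phi_2$, and
\begin{equation}\label{bal}
\frac{3x_4^2}{1-3x_4}=x_1+x_2+x_3-\frac12+\epsilon,\qquad \frac1{\rho_1}+\frac1{\rho_2}=1+\epsilon+\frac1{|\rho_3|}.
\end{equation}

Write $x_3=\frac14+t$ with $0<t<\frac1{12}$. At a node, $x=e/(3e-1)$ with $e=1/\rho\ge1$. This function is convex, with slope at least $-\frac14$. The second equation of (\ref{bal}) therefore gives $x_1+x_2\ge1-4t-\epsilon/4$. So the right side of the first equation is at least $\frac34(1-4t)$.

On the other hand, $(*)$ applied to $\Gamma$ and the $\rho$-separatrix of $\phi_4$ gives $x_4\le\frac14-t$. The left side is then at most $\frac34(1-4t)^2/(1+12t)$, which is smaller. This is a contradiction.

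\subsection{One node}

Let $\phi_0$ be the node and $\phi_1,\phi_2,\phi_3$ the saddles. So far this section has used only $I|_{E=0}$. We now use the fact that $I$ extends to $E\neq0$.

On the cone $pq=W$, the Hamiltonian fields $X_E,X_I$ and the scaling field $\mathcal D$ are generically independent. They satisfy
\[
[X_E,X_I]=0,\qquad [\mathcal D,X_E]=0,\qquad [\mathcal D,X_I]=(w-3)X_I .
\]
Hence the rational 1-form defined by $\varpi(X_E)=1$ and $\varpi(X_I)=\varpi(\mathcal D)=0$ is closed. It descends to the quotient of the cone, which is a rational surface. Its polar curves are invariant, because its contraction with the regular field $aX_E$ is regular.

On a smooth projective rational surface, the residue divisor of a closed form is a complex combination of principal divisors with the same support. A closed rational form without residues is exact there. Resolving the two quotient singularities, we obtain
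\[
\varpi=d\Phi+\sum_n C_n\,d\log F_n ,
\]
where $\Phi$ and the $F_n$ are rational, and the zeros and poles of the $F_n$ are invariant.

Put $\ell_n=\dot F_n/F_n$. Then $a\ell_n$ is regular on the cone and has weight one, so $\ell_n$ is an affine function of $\phi$. The exponents $\rho,\sigma$ are real, so $\ell_n(\phi_i)/p_i$ is real at every fixed point. Moreover $\dot\Phi=\ell_*$, where $\ell_*=1-\sum C_n\ell_n$.

Consider a saddle with $\phi_i\ne0$. The function $g^{-3/w}$ is an integrating factor of (\ref{red}), and by (\ref{eig}) the number $3j/w$ is not an integer. Termwise integration gives a local first integral $\xi_1^{1-3l/w}\xi_2^{1-3j/w}\times$unit. The ratio of its two exponents is the positive rational number $\sigma/|\rho|$. So nearby orbits contain small closed loops on which $\oint dt$ tends to a non-zero limit. On these loops $\oint\ell_*dt=0$, and therefore $\ell_*(\phi_i)=0$. There are at least two such saddles, so $\ell_*\equiv0$.

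Every real combination $\ell$ of the $\ell_n$ satisfies
\[
\sum_i\frac{(\ell(\phi_i)/p_i)^2}{\Delta_i}=\sum_i\frac{\ell(\phi_i)^2}{2D'(\phi_i)}=0 .
\]
Only $\Delta_0$ is positive, so $\ell(\phi_0)=0$ implies $\ell=0$. The real span of the $\ell_n$ thus has dimension one, and it consists of constants because $\ell_*\equiv0$. Consequently the four $p_i$ are real multiples of one another. Since $2D'(\phi_i)=p_i^2\Delta_i$, the numbers $m_i=-D'(\phi_0)/D'(\phi_i)$, $i=1,2,3$, are positive.

\ref{app} shows that this forces $|\phi_0|<|\phi_i|$ for $i=1,2,3$. In particular, no $\phi_i$ vanishes. We have $U'(0)=-D'(0)$, so evaluating (\ref{pf}) at $\phi=0$ gives $\sum_{i=0}^3(1+4/\Delta_i)/\phi_i=0$. Eliminating $\Delta_0$ by (\ref{pf}), we find
\[
\sum_{i=1}^3\Big[\Big(1+\frac{\phi_0}{\phi_i}\Big)+\frac4{|\Delta_i|}\Big(1-\frac{\phi_0}{\phi_i}\Big)\Big]=0 .
\]
Every term has positive real part, which is a contradiction. This completes the proof of Theorem \ref{T1}.

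\section{Noether symmetries in spatially non flat $f(R)$ models}\label{curv}

\begin{theorem}
For $K\ne0$, a model is integrable if and only if it belongs to Case 1.
\end{theorem}

\noindent\textit{Proof.} In Case 1, adding $3K(\varkappa x-y^2)$ to $I$ gives an integral. Conversely, rescaling $a$ sends $K$ to zero, so an integrable model appears in Theorem \ref{T1}. It remains to exclude Cases 2 and 3. In both, the coefficients of an integral are finite sums of powers and logarithms of $x$ and $y$.

In Case 2, let $\phi\to0$ and argue as in Lemma \ref{rig}(iii), with $V'=y$. Here $\lambda=-\frac56$ and $\lambda'=-\frac43$, so the period is non-zero. Since $\lambda+\lambda'+1<0$, we get $\gamma'<0$, which is impossible.

In Case 3, rescale so that $V=y+\epsilon x^{7/4}y^{-1/2}+o(\epsilon)$. The limit orbits are $y=vt$ and $x=(\frac12y^2+Ey+Q)/v^2$, with $v,E,Q$ constant. Pochhammer's loops around $y=0$ and each of the two zeros of $x$ give two periods of the form $v^{-9/2}M_{1,2}(E,Q)$. As $Q\to0$, one of them tends to zero and the other does not. So they and $E$ are functionally independent, and (\ref{mel}) makes $I_0$ a function of $E$. \hfill$\square$

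\section{Conclusion}\label{con}

We have classified the $f(R)$ cosmologies with dust which are integrable by a Noether symmetry of any finite order. There are three families for $K=0$ and one for $K\ne0$. The search through Killing tensors of increasing rank therefore ends at rank two.

In all three families $R=U'(\phi)$ is unbounded only as $\phi\to0$ or $\phi\to\infty$. So no integrable model has $f'\to1$ as $R\to\infty$, and the selection rule is incompatible with the recovery of General Relativity at high curvature. This excludes, for example, the Hu--Sawicki models \cite{HS}. The Starobinsky model is excluded because its $U$ is quadratic. Among the power laws $R^n$, $n\ne0,1$, only $n=\frac13,\frac78,\frac43,\frac32$ are integrable for $K=0$.

Our theorems concern time independent integrals which are polynomial in the velocities and hold for all dust densities. They do not classify non-polynomial integrals, or integrals which hold only in the vacuum.

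\appendix
\section{The position of the node}\label{app}

Put $x_i=\phi_i-\phi_0$ for $i=1,2,3$. Since $\sum\phi_i^n/D'(\phi_i)=0$ for $n\le2$, we have
\[
\sum m_i=1,\qquad \sum m_ix_i=\sum m_ix_i^2=0 ,\qquad m_i>0 .
\]
By symmetry it suffices to prove $|\phi_0|<|\phi_1|$. Rescale $\phi$ so that $x_1=1$. We must then show that $\zeta=\phi_0+\frac12$ has positive real part.

The three relations give $m_2m_3(x_2-x_3)^2=-m_1$, so $x_2-x_3$ is imaginary. Hence $x_2=-h+ik_2$ and $x_3=-h-ik_3$, where $k_2,k_3$ are real, $h=m_1/(m_2+m_3)>0$ and $k_2k_3=h^2+h$. Put $k=k_2-k_3$. The vanishing of the $\phi^2$ coefficient of $D$ reads
\[
6\zeta^2-(3+6h-3ik)\zeta+2h(1+h)-ik(\tfrac12+h)=0 .
\]
If $\zeta=i\omega$ with $\omega$ real, the imaginary part gives $k=-6\omega$. The real part then gives $12\omega^2+2h(1+h)=0$, which is impossible. For $k=0$ both roots have positive real part. By continuity the same holds for every real $k$.

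\section*{References}
\begin{thebibliography}{99}
\bibitem{Star} Starobinsky A A 1980 \textit{Phys. Lett.} B \textbf{91} 99
\bibitem{HS} Hu W and Sawicki I 2007 \textit{Phys. Rev.} D \textbf{76} 064004
\bibitem{SF} Sotiriou T P and Faraoni V 2010 \textit{Rev. Mod. Phys.} \textbf{82} 451
\bibitem{CD} Capozziello S and De Felice A, $f(R)$ cosmology by Noether's symmetry, arXiv:0804.2163
\bibitem{PTB} Paliathanasis A, Tsamparlis M and Basilakos S, Constraints and analytical solutions of $f(R)$ theories of gravity using Noether symmetries, arXiv:1111.4547
\bibitem{Pal12} Paliathanasis A, Using Noether symmetries to specify $f(R)$ gravity, arXiv:1212.1627
\bibitem{Pal16} Paliathanasis A, $f(R)$-gravity from Killing tensors, arXiv:1512.03239
\bibitem{DCT} Dimakis N, Christodoulakis T and Terzis P A, FLRW metric $f(R)$ cosmology with a perfect fluid by generating integrals of motion, arXiv:1311.4358
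\bibitem{PBBP} Papagiannopoulos G, Basilakos S, Barrow J D and Paliathanasis A, New integrable models and analytical solutions in $f(R)$ cosmology with an ideal gas, arXiv:1801.01274
\bibitem{PL} Paliathanasis A and Leach P G L, Analytical solutions in $R+qR^n$ cosmology from singularity analysis, arXiv:1605.04204
\bibitem{MT} Mitsopoulos A and Tsamparlis M, Higher order first integrals of autonomous dynamical systems, arXiv:2110.02326
\bibitem{Hiet} Hietarinta J 1987 \textit{Phys. Rep.} \textbf{147} 87
\bibitem{Zig} Ziglin S L 1982 \textit{Funct. Anal. Appl.} \textbf{16} 181
\bibitem{CMP} Combot T, Maciejewski A J and Przybylska M 2020 Bi-homogeneity and integrability of rational potentials \textit{J. Differential Equations} \textbf{268} 7012
\bibitem{MP04} Maciejewski A J and Przybylska M, Darboux polynomials and first integrals of natural polynomial Hamiltonian systems, arXiv:math/0404366
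\bibitem{MP05} Maciejewski A J and Przybylska M 2005 \textit{J. Math. Phys.} \textbf{46} 062901
\bibitem{IY} Ilyashenko Y and Yakovenko S 2008 \textit{Lectures on Analytic Differential Equations} (Providence: AMS)
\end{thebibliography}

\end{document}
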